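\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\H}{\operatorname{H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\sln}{sl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Symbol Length is Linear in the $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $p$ and $p$-rank $r$. We prove that, for each fixed $n$, the symbol length of the Kato--Milne cohomology group $\H^{n+1}_{p^m}(F)$ is at most a constant times $r$, the constant being independent of $p$, $m$ and $F$. When $0<r-n+1<p$ we find the optimal bound, which is $r-n+1$. The best bound previously known was $\binom rn$. It follows that in every degree the essential dimension of a class and its symbol length bound each other linearly, as was known for Brauer classes. The proofs combine the Cartier operator with interpolation along a polynomial family of decomposable differential forms.
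\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic $p>0$, and let $m,n\geq 1$. The Kato--Milne group $\H^{n+1}_{p^m}(F)$ takes the place of Galois cohomology with $p$-primary coefficients, and for $n=1$ it is the $p^m$-torsion of $\Br(F)$. It is generated by symbols. The \emph{symbol length} $\sln(\pi)$ of a class $\pi$ is the least number of symbols whose sum is $\pi$, and the symbol length of the group is the supremum of these numbers. If a base field $k\subseteq F$ is fixed, the \emph{essential dimension} $\ed(\pi)$ is the least transcendence degree over $k$ of an intermediate field to which $\pi$ descends; see \cite{Merkurjev}. The two invariants are linked by the \emph{$p$-rank} of $F$, the number $r$ with $[F:F^p]=p^r$.

By a theorem of Albert \cite[Chapter VII, Theorem 28]{Albert}, the symbol length of $\H^2_{p^m}(F)$ is at most $r$. Chapman and McKinnie \cite{CM} deduced that a Brauer class $\pi$ of exponent dividing $p^m$ satisfies
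\begin{equation}\label{brauer}
\sln(\pi)\leq \ed(\pi)\leq \sln(\pi)+m
\end{equation}
when $k$ is infinite and perfect. They used this to bound the essential $p$-dimension of central simple algebras from below; its exact value has since been found by Baek \cite{Baek}. In higher degree they bounded the symbol length of $\H^{n+1}_{p^m}(F)$ by $\binom rn$, the dimension of the space of $n$-forms \cite[Corollary 3.4]{CM}. This is still the bound recorded in the recent survey \cite{CMsurvey}. It gives a lower bound for $\ed(\pi)$ of order only $\sln(\pi)^{1/n}$. The linear lower bound of \cite{McKinnie} concerns generic sums of symbols.

The aim of this paper is to show that Albert's linear bound holds in every degree. For $1\leq n\leq r$, let $\lambda_{p^m}(r,n)$ be the largest symbol length of $\H^{n+1}_{p^m}(F)$ over all fields $F$ of characteristic $p$ and $p$-rank $r$. We prove (Theorems \ref{main}, \ref{linear} and \ref{lower}) that
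\[
\lambda_{p^m}(r,n)=r-n+1\qquad\text{whenever } p>r-n+1,
\]
and that for every $p$
\[
r-n+1\leq \lambda_{p^m}(r,n)\leq C_n\,r,
\]
where $C_n$ depends only on $n$. For instance, for $r=20$, $n=10$ and $p\geq 13$, the bound $\binom{20}{10}=184756$ is replaced by the exact value $11$. The last $n$ slots of the symbols can be chosen in advance, the same for all classes and all $m$. As a consequence, \eqref{brauer} extends to all degrees up to constant factors (Theorem \ref{essential}). For $n\geq2$ there is no linear bound of this kind in characteristic different from $p$, as the Appendix shows. We do not determine the exact value of $\lambda_{p^m}(r,n)$ for $n\geq 2$ and $p\leq r-n+1$.

A general $n$-form is not a short sum of decomposable forms, so linear algebra alone cannot give these bounds. However, a closed form has the same class as all of its iterates under the Cartier operator, and these iterates may span the whole space of $n$-forms. We construct a family $\omega(T)$ of decomposable $n$-forms which is a polynomial of degree at most $r-n$ in $T$. When $p>r-n+1$, its values at $r-n+1$ special points represent symbols. Its values at other points have Cartier iterates which span everything. Interpolation expresses the latter values in terms of the former.

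Several ingredients come from earlier work. The passage from $m=1$ to all $m$ is the induction of \cite[Section 3]{CM}. Encoding many coefficients in one by means of Frobenius is in the spirit of Ledet \cite{Ledet}. Polynomial families of foliations are familiar from the theory of Veronese webs \cite{GZ}. For small $p$ we use the multiplication algorithm of Chudnovsky and Chudnovsky \cite{CC}.

\section{Preliminaries}

The group $\H^{n+1}_{p^m}(F)$ is a quotient of $W_m(F)\otimes (F^\times)^{\otimes n}$, where $W_m(F)$ is the group of Witt vectors of length $m$. The \emph{symbols} are the images of the elements $w\otimes b_1\otimes\dots\otimes b_n$. We refer to \cite{AJO,Izhboldin} for the defining relations. We only need the exact sequence below and the description of the case $m=1$ which follows it.

\begin{thm}[{\cite[Theorem 2.31]{AJO}, \cite[Theorem 1]{Izhboldin}}]\label{exact}
For $m\geq 2$ there is an exact sequence
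\[
0\to \H^{n+1}_{p^{m-1}}(F)\to \H^{n+1}_{p^m}(F)\to \H^{n+1}_{p}(F)\to 0 .
\]
On symbols, the first map replaces the Witt vector $w$ by $(0,w)$, and the second replaces it by its first coordinate. Neither changes $b_1,\dots,b_n$.
\end{thm}

Write $\Omega^n$ for the $F$-vector space of absolute differential $n$-forms. If $x_0,\dots,x_{r-1}$ is a $p$-basis of $F$, then the $\dd x_i$ are a basis of $\Omega^1$. Put $\dlog b=\dd b/b$, and call a form \emph{logarithmic} if it equals $\dlog b_1\wedge\dots\wedge\dlog b_n$ for some $b_i\in F^\times$. The group $\H^{n+1}_p(F)$ is the quotient of $\Omega^n$ by the exact forms and the forms $(a^p-a)\eta$, with $a\in F$ and $\eta$ logarithmic \cite{Kato}. The symbol $a\otimes b_1\otimes\dots\otimes b_n$ is the class of $a\dlog b_1\wedge\dots\wedge\dlog b_n$. The exterior product with a logarithmic form is well defined on classes.

The Cartier operator $C$ is an additive map from the closed $n$-forms onto $\Omega^n$, and its kernel consists of the exact forms; see \cite[Section 9.2]{GilleSzamuely}. For closed forms $\alpha,\beta$ it satisfies
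\[
C(a^p\alpha)=a\,C\alpha,\qquad C(\alpha\wedge\beta)=C\alpha\wedge C\beta,\qquad C(a^{p-1}\dd a)=\dd a .
\]
In particular $C$ fixes logarithmic forms, and a closed form $\alpha$ has the same class as $C\alpha$ in $\H^{n+1}_p(F)$. We say that $C^l\alpha$ \emph{is defined} if $\alpha,C\alpha,\dots,C^{l-1}\alpha$ are closed. An equation for $C^l\alpha$ always includes the assertion that it is defined.

Call an $F$-subspace $M\subseteq\Omega^n$ \emph{full} if it maps onto $\H^{n+1}_p(F)$.

\begin{lem}\label{iterate}
Let $M\subseteq\Omega^n$ be an $F$-subspace. If $\alpha\in M$ and $C^l\alpha$ is defined, then every $F$-multiple of $C^l\alpha$ has the same class as an element of $M$. In particular, if such forms $C^l\alpha$ span $\Omega^n$, then $M$ is full.
\end{lem}

\begin{proof}
We have $a\,C^l\alpha=C^l(a^{p^l}\alpha)$ and $a^{p^l}\alpha\in M$.
\end{proof}

\begin{lem}\label{allm}
Suppose that the forms $\dlog b_{j,1}\wedge\dots\wedge\dlog b_{j,n}$, $1\leq j\leq s$, span a full subspace. Then for every $m$, every class in $\H^{n+1}_{p^m}(F)$ can be written as
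\[
\sum_{j=1}^s w_j\otimes b_{j,1}\otimes\dots\otimes b_{j,n},\qquad w_j\in W_m(F).
\]
\end{lem}

\begin{proof}
For $m=1$ this is the hypothesis. In general, the classes of this shape form a subgroup. It maps onto $\H^{n+1}_p(F)$, and by induction it contains the image of $\H^{n+1}_{p^{m-1}}(F)$. By Theorem \ref{exact} it is the whole group.
\end{proof}

\begin{lem}\label{nilpotent}
If $\theta\in\Omega^1$ and $C^\delta\theta=0$ with $\delta\geq1$, then $\theta$ lies in the span of $\delta$ logarithmic $1$-forms.
\end{lem}

\begin{proof}
The form $C^{\delta-1}\theta$ is exact, say equal to $\dd h$. Then $C^{\delta-1}(\theta-h^{p^{\delta-1}-1}\dd h)=0$, and we conclude by induction on $\delta$.
\end{proof}

\section{Symbol Length and $p$-rank}

In this section and the next, $F$ has a $p$-basis $x_0,\dots,x_{r-1}$, and $1\leq n\leq r$. The subfields $F^{p^a}$ are infinite, because $F$ is not perfect.

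We work with Laurent polynomials in a central indeterminate $T$ whose coefficients are differential forms. The operator $\dd$ acts on the coefficients, so it commutes with evaluation at any element of $F^p$. For such a Laurent polynomial $\alpha=\sum_j\alpha_jT^j$ put
\[
[\alpha]_+=\sum_{j\geq0}\alpha_jT^j,\qquad [\alpha]_-=\sum_{j<0}\alpha_jT^j .
\]
Let
\[
g=\sum_{i=0}^{r-1}x_iT^i,\qquad\text{so that}\qquad \dd g=\sum_{i=0}^{r-1}\dd x_i\,T^i .
\]

\begin{lem}\label{degree}
For any $f_2,\dots,f_n\in F[T,T^{-1}]$, the polynomial
\[
\omega=\dd g\wedge[f_2\,\dd g]_+\wedge\dots\wedge[f_n\,\dd g]_+\in\Omega^n[T]
\]
has degree at most $r-n$.
\end{lem}

\begin{proof}
Since $[f\,\dd g]_+=f\,\dd g-[f\,\dd g]_-$ and $\dd g\wedge\dd g=0$, we have
\[
\omega=(-1)^{n-1}\dd g\wedge[f_2\,\dd g]_-\wedge\dots\wedge[f_n\,\dd g]_- .
\]
The first factor has degree $r-1$, and each of the others has degree at most $-1$.
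\end{proof}

For $l\geq 0$ and $0\leq i<r$ define the following elements of $\Omega^1[T]$:
\[
\Phi_l=g^{p^l-1}\dd g,\qquad \Psi_{l,i}=\bigl[T^{-ip^l}\Phi_l\bigr]_+ .
\]
For $\lambda\in F^p$, the forms
\begin{equation}\label{horner}
\Psi_{0,i}(\lambda)=\sum_{j\geq i}\lambda^{j-i}\dd x_j\qquad(0\leq i<r)
\end{equation}
are exact, and they are a basis of $\Omega^1$. The next lemma says that the Cartier operator is compatible with truncation, even in the presence of a polynomial factor of small degree.

\begin{lem}\label{cartier}
Let $a\geq1$ and $q=p^a$. Let $P\in F^q[T]$ have degree less than $q$, and let $\lambda\in F^q$. Then
\[
C^a\Bigl(\bigl[P\,T^{-ip^{l+a}}\Phi_{l+a}\bigr]_+(\lambda)\Bigr)=P(\lambda)^{1/q}\,\Psi_{l,i}(\lambda).
\]
In particular, $C(\Psi_{l+1,i}(\lambda))=\Psi_{l,i}(\lambda)$ for all $\lambda\in F^p$.
\end{lem}

\begin{proof}
Write $\Phi_l=\sum_j\phi_{l,j}T^j$. For every $\sigma\in F$ the form $\Phi_l(\sigma^p)=g(\sigma^p)^{p^l-1}\dd(g(\sigma^p))$ is closed. As $F$ is infinite, all the $\phi_{l,j}$ are closed. For $l\geq1$ we also have $C(\Phi_l(\sigma^p))=\Phi_{l-1}(\sigma^p)$, that is,
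\[
\sum_j\sigma^j\,C\phi_{l,j}=\sum_j\sigma^{pj}\phi_{l-1,j}\qquad\text{for all }\sigma\in F .
\]
Hence $C\phi_{l,j}$ equals $\phi_{l-1,j/p}$ if $p\mid j$, and vanishes otherwise. Iterating, $C^a\phi_{l+a,j}$ equals $\phi_{l,j/q}$ if $q\mid j$, and vanishes otherwise. Now
\[
\bigl[P\,T^{-ip^{l}q}\Phi_{l+a}\bigr]_+(\lambda)=\sum_j\bigl[P\,T^{j-ip^lq}\bigr]_+(\lambda)\cdot\phi_{l+a,j},
\]
and all the coefficients on the right lie in $F^q$. So $C^a$ can be applied term by term, and only the terms with $j=qj'$ survive. Since $\deg P<q$, the coefficient of such a term is $P(\lambda)\lambda^{q(j'-ip^l)}$ if $j'\geq ip^l$, and is zero if $j'<ip^l$. The result is therefore
\[
P(\lambda)^{1/q}\sum_{j'\geq ip^l}\lambda^{j'-ip^l}\phi_{l,j'}=P(\lambda)^{1/q}\,\Psi_{l,i}(\lambda).
\]
The last assertion is the case $a=1$, $P=1$.
\end{proof}

\begin{prop}\label{family}
Put $e=r-n$, and let $\delta$ be an integer with $p^\delta>e+1$. There exist $\theta_2,\dots,\theta_n\in\Omega^1[T]$ and distinct elements $\mu_0,\dots,\mu_e\in F^p$ such that $\omega=\dd g\wedge\theta_2\wedge\dots\wedge\theta_n$ has the following properties.
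\begin{enumerate}
\item $C^\delta(\theta_\kappa(\mu_s))=0$ for all $\kappa$ and $s$.
\item The forms $\omega(\mu_0),\dots,\omega(\mu_e)$ span a full subspace of $\Omega^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\binom{r-1}{n-1}$ and $F_0=F^{p^{\delta+L}}$. Choose distinct elements $\mu_0,\dots,\mu_e,\lambda_0,\dots,\lambda_e$ of $F_0$, and let
\[
P=\prod_{s=0}^e(T-\mu_s)\in F_0[T].
\]
Thus $\deg P<p^\delta$. For $2\leq\kappa\leq n$ set
\[
\theta_\kappa=\sum_{l=0}^{L-1}\sum_{i=0}^{r-1}u_{\kappa,l,i}^{\,p^{l+\delta+1}}\,\bigl[P\,T^{-ip^{l+\delta}}\Phi_{l+\delta}\bigr]_+ ,
\]
where the elements $u_{\kappa,l,i}\in F$ will be chosen below. Each $\theta_\kappa$ has the form $[f_\kappa\,\dd g]_+$, so $\deg\omega\leq e$ by Lemma \ref{degree}. By Lagrange interpolation, the span $M$ of $\omega(\mu_0),\dots,\omega(\mu_e)$ contains $\omega(\lambda)$ for every $\lambda\in F$.

We first compute the Cartier iterates. For $\lambda\in F_0$ and $0\leq h<L$ put
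\begin{equation}\label{psi}
\psi_{\kappa,h}(\lambda)=\sum_{l=h}^{L-1}\sum_{i=0}^{r-1}u_{\kappa,l,i}^{\,p^{l-h+1}}\,\Psi_{l-h,i}(\lambda).
\end{equation}
These forms are closed, since the coefficients are $p$th powers. The terms with $l=h$ are exact, so Lemma \ref{cartier} gives $C(\psi_{\kappa,h}(\lambda))=\psi_{\kappa,h+1}(\lambda)$ for $h<L-1$. The same lemma gives $C^\delta(\theta_\kappa(\lambda))=P(\lambda)^{1/p^\delta}\psi_{\kappa,0}(\lambda)$. Since $P(\lambda)\in F_0$, we obtain
\begin{equation}\label{iterates}
C^{\delta+h}(\theta_\kappa(\lambda))=P(\lambda)^{1/p^{\delta+h}}\,\psi_{\kappa,h}(\lambda)\qquad(0\leq h<L).
\end{equation}
Taking $\lambda=\mu_s$ and $h=0$ proves (1), for any choice of $u=(u_{\kappa,l,i})$.

We now choose $u$. Fix $\lambda\in F_0$. The form $\dd g(\lambda)$ is nonzero, so the space $\dd g(\lambda)\wedge\Omega^{n-1}$ has dimension $L$. Consider its $L$ elements
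\[
\beta_h(\lambda)=\dd g(\lambda)\wedge\psi_{2,h}(\lambda)\wedge\dots\wedge\psi_{n,h}(\lambda)\qquad(0\leq h<L).
\]
By \eqref{psi}, their determinant with respect to a fixed basis is a polynomial $D_\lambda(u)$ with coefficients in $F$. We claim that $D_\lambda$ is not the zero polynomial. To see this, let the $u_{\kappa,l,i}$ range over an algebraic closure $\overline F$, and read \eqref{psi} in $\Omega^1\otimes_F\overline F$. We have
\[
\psi_{\kappa,h}(\lambda)=\sum_iu_{\kappa,h,i}^{\,p}\,\Psi_{0,i}(\lambda)+\bigl(\text{terms involving only the }u_{\kappa,l,i}\text{ with }l>h\bigr),
\]
and the forms \eqref{horner} are a basis. Solving successively for $h=L-1,\dots,0$, we can therefore give the $\psi_{\kappa,h}(\lambda)$ arbitrary values. The space $\dd g(\lambda)\wedge\Omega^{n-1}$ has a basis consisting of products of $\dd g(\lambda)$ with $n-1$ one-forms, so the claim follows. Since $F$ is infinite, we can choose $u$ with entries in $F$ such that $D_{\lambda_t}(u)\neq0$ for all $t=0,\dots,e$.

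It remains to prove (2). For each $t$, the space $M$ contains
\[
\alpha_t=g(\lambda_t)^{-1}\omega(\lambda_t)=\dlog g(\lambda_t)\wedge\theta_2(\lambda_t)\wedge\dots\wedge\theta_n(\lambda_t).
\]
By \eqref{iterates},
\[
C^{\delta+h}\alpha_t=P(\lambda_t)^{(n-1)/p^{\delta+h}}\,g(\lambda_t)^{-1}\,\beta_h(\lambda_t)\qquad(0\leq h<L).
\]
As $P(\lambda_t)\neq0$, these forms span $\dd g(\lambda_t)\wedge\Omega^{n-1}$. The $e+1$ forms $\dd g(\lambda_t)$ are linearly independent, by the Vandermonde determinant. The quotient of $\Omega^1$ by their span has dimension $n-1$, so its $n$th exterior power vanishes. Hence
\[
\Omega^n=\sum_{t=0}^e\dd g(\lambda_t)\wedge\Omega^{n-1},
\]
and $M$ is full by Lemma \ref{iterate}.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a field of characteristic $p$ and $p$-rank $r$, let $1\leq n\leq r$, and let $\delta$ be the least integer with $p^\delta>r-n+1$. For every $m$, the symbol length of $\H^{n+1}_{p^m}(F)$ is at most
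\[
(r-n+1)\,\delta^{\,n-1}.
\]
In particular, it is at most $r-n+1$ if $p>r-n+1$. The last $n$ slots of the symbols can be chosen independently of the class and of $m$.
\end{thm}

\begin{proof}
Use the notation of Proposition \ref{family}. The form $\dd g(\mu_s)$ is a multiple of $\dlog g(\mu_s)$. By (1) and Lemma \ref{nilpotent}, each $\theta_\kappa(\mu_s)$ lies in the span of $\delta$ logarithmic $1$-forms. So $\omega(\mu_s)$ lies in the span of $\delta^{n-1}$ logarithmic $n$-forms. By (2), some $(r-n+1)\delta^{n-1}$ logarithmic forms span a full subspace. Now apply Lemma \ref{allm}.
\end{proof}

\section{A Linear Bound for All Primes}

For fixed $p$ and $n$, the bound of Theorem \ref{main} has order $r(\log r)^{n-1}$. In this section we remove the logarithms. The first lemma is the algorithm of \cite{CC} with $n$ factors in place of two. We include its proof to make the uniformity in $p$ clear.

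\begin{lem}\label{multiplication}
For every $n\geq2$ there is an integer $c_n$ with the following property. Let $p$ be a prime, let $N\geq2$, and let $d_1,\dots,d_n\geq0$ satisfy $d_1+\dots+d_n<N$. Let $V_\kappa\subset\F_p[T]$ be the space of polynomials of degree at most $d_\kappa$. Then there are $R\leq c_nN$, linear forms $\alpha_{t,\kappa}\colon V_\kappa\to\F_p$ and polynomials $h_t\in\F_p[T]$, for $1\leq t\leq R$, such that
\begin{equation}\label{rank}
f_1\cdots f_n=\sum_{t=1}^R\alpha_{t,1}(f_1)\cdots\alpha_{t,n}(f_n)\,h_t\qquad\text{for all }f_\kappa\in V_\kappa .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be the least power of $p$ exceeding $4n$, and write $Q=\ell^2=p^a$. Note that $a\leq2\lceil\log_2(4n+1)\rceil$. For each $i\geq1$, the tower of Garcia and Stichtenoth \cite{GS} provides a function field in one variable with constant field $\F_Q$, of genus less than $\ell^i$, with at least $(\ell-1)\ell^i$ rational places. For $i=1$ it is the rational function field.

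Take the least $i\geq 1$ with $(\ell-1)\ell^i\geq2nN$, and let $\gamma$ be the genus of the corresponding field. If $i=1$ then $\gamma=0$. Otherwise $\gamma<\ell^i<2nN\ell/(\ell-1)$. In both cases $\gamma\leq3nN$. The number of rational places is at least $2nN$ and at least $4n\gamma$, so it is at least $R_0=n(N+2\gamma)$. Fix $R_0$ of them. Moreover
\[
2\gamma+1\leq6nN+1\leq\ell^{N-1}(\ell-1)=Q^{(N-1)/2}(Q^{1/2}-1),
\]
and this inequality guarantees a place $\mathfrak q$ of degree $N$ \cite[Corollary 5.2.10]{Stichtenoth}.

Choose a divisor $D$ of degree $N+2\gamma-1$ whose support avoids $\mathfrak q$ and the chosen rational places. By Riemann--Roch, evaluation at $\mathfrak q$ maps $\mathcal L(D)$ onto $\F_{Q^N}$; fix a linear section of this map. Since $\deg nD<R_0$, an element of $\mathcal L(nD)$ is determined, linearly, by its values at the $R_0$ rational places. So we can multiply $n$ elements of $\F_{Q^N}$ as follows: lift them to $\mathcal L(D)$, multiply their values at each of the $R_0$ places, recover the product in $\mathcal L(nD)$, and evaluate it at $\mathfrak q$.

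Write $\F_{Q^N}=\F_Q[T]/(f)$ with $\deg f=N$. A polynomial of degree less than $N$ is determined by its residue modulo $f$. We thus obtain an identity \eqref{rank} with $R_0$ terms, in which the $\alpha_{t,\kappa}$ take values in $\F_Q$ and $h_t\in\F_Q[T]$. Expand each $\alpha_{t,\kappa}$ in a basis of $\F_Q$ over $\F_p$, and apply an $\F_p$-linear retraction $\F_Q\to\F_p$ to the coefficients of both sides. This gives an identity over $\F_p$ with at most $a^nR_0\leq a^nn(6n+1)N$ terms.
\end{proof}

\begin{prop}\label{step}
Let $n\geq2$ and $s\geq 1$, and suppose that $s$ logarithmic forms span a full subspace of $\Omega^{n-1}$. Then at most $c_n(r+(n-1)s)$ logarithmic forms suffice to span a full subspace of $\Omega^n$.
\end{prop}

\begin{proof}
Let the given forms be $\dlog b_{j,2}\wedge\dots\wedge\dlog b_{j,n}$ for $1\leq j\leq s$. The forms $\eta_j=\dd b_{j,2}\wedge\dots\wedge\dd b_{j,n}$ span the same subspace. Put $\lambda_j=x_0^{jp^r}$. These are distinct elements of $F^{p^r}$, because $x_0$ is transcendental over $\F_p$. For $2\leq\kappa\leq n$, let $g_\kappa\in F[T]$ be the polynomial of degree less than $s$ with $g_\kappa(\lambda_j)=b_{j,\kappa}$ for all $j$. Set
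\[
\theta=\sum_{i=0}^{r-1}\dlog x_i\,T^i,\qquad\omega=\theta\wedge\dd g_2\wedge\dots\wedge\dd g_n .
\]
Since $\lambda_j\in F^p$, we have $\omega(\lambda_j)=\theta(\lambda_j)\wedge\eta_j$.

Apply Lemma \ref{multiplication} with $d_1=r-1$, $d_2=\dots=d_n=s-1$ and $N=r+(n-1)s$. By multilinearity, \eqref{rank} remains true for polynomials with coefficients in the $\F_p$-algebra $\bigoplus_i\Omega^i$. Therefore
\[
\omega=\sum_{t=1}^Rh_t(T)\;\alpha_{t,1}(\theta)\wedge\dd\bigl(\alpha_{t,2}(g_2)\bigr)\wedge\dots\wedge\dd\bigl(\alpha_{t,n}(g_n)\bigr).
\]
Here $\alpha_{t,1}(\theta)$ is an $\F_p$-linear combination of the $\dlog x_i$, so it is the logarithmic differential of a monomial. Hence all the values of $\omega$ lie in a space $M$ spanned by at most $R\leq c_nN$ logarithmic forms.

We show that $M$ is full. It contains the form $\theta(\lambda_j)\wedge\eta_j'$, where $\eta_j'=\dlog b_{j,2}\wedge\dots\wedge\dlog b_{j,n}$. For $0\leq l<r$,
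\[
C^l\bigl(\theta(\lambda_j)\wedge\eta_j'\bigr)=\theta\bigl(\lambda_j^{1/p^l}\bigr)\wedge\eta_j' .
\]
For fixed $j$ the $r$ elements $\lambda_j^{1/p^l}$ are distinct, so the forms $\theta(\lambda_j^{1/p^l})$ are a basis of $\Omega^1$. By Lemma \ref{iterate}, the image of $M$ in $\H^{n+1}_p(F)$ contains the class of $a\dlog x_i\wedge\eta_j'$ for all $a\in F$ and all $i,j$.

Finally, any $n$-form can be written as $\sum_i\dlog x_i\wedge\xi_i$ with $\xi_i\in\Omega^{n-1}$. By hypothesis, each $\xi_i$ has the same class as an $F$-linear combination of the $\eta_j'$. So the classes just listed generate $\H^{n+1}_p(F)$.
\end{proof}

\begin{thm}\label{linear}
For every $n\geq1$ there is a constant $C_n$ such that, for every prime $p$, every $m$, and every field $F$ of characteristic $p$ and finite $p$-rank $r$, the symbol length of $\H^{n+1}_{p^m}(F)$ is at most $C_nr$. The last $n$ slots of the symbols can be chosen independently of the class and of $m$.
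\end{thm}

\begin{proof}
If $n>r$ then $\Omega^n=0$, and the group vanishes by Theorem \ref{exact}. Suppose that $n\leq r$. The $r$ forms $\dlog x_i$ span $\Omega^1$. Put $C_1=1$ and $C_n=c_n(1+(n-1)C_{n-1})$. By Proposition \ref{step} and induction, $C_nr$ logarithmic forms suffice to span a full subspace of $\Omega^n$. Now apply Lemma \ref{allm}.
\end{proof}

\section{Sharpness}

The lower bound is a residue computation of a familiar kind. For a field $k$ of characteristic $p$, write $\wp(k)=\{a^p-a:a\in k\}$.

\begin{thm}\label{lower}
Let $k$ be a perfect field of characteristic $p$, and let $1\leq n\leq r$. Suppose that elements $a_I\in k$, indexed by the subsets $I=\{i_1<\dots<i_n\}$ of $\{1,\dots,r\}$, are linearly independent over $\F_p$ in $k/\wp(k)$. Then the class
\[
\pi=\sum_I(a_I,0,\dots,0)\otimes x_{i_1}\otimes\dots\otimes x_{i_n}\in\H^{n+1}_{p^m}\bigl(k(x_1,\dots,x_r)\bigr)
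\]
has symbol length at least $r-n+1$.
\end{thm}

\begin{proof}
Neither the map to $\H^{n+1}_p$ nor extension of scalars increases symbol length. So we may take $m=1$ and work over $K=k((x_1))\cdots((x_r))$. This field has $p$-basis $x_1,\dots,x_r$. It carries the usual valuation $v=(v_1,\dots,v_r)$, with value group $\Z^r$.

Send $f\dlog x_1\wedge\dots\wedge\dlog x_r$ to the constant term of the iterated Laurent series $f$. This kills exact forms, and the constant term of $f^p$ is the $p$th power of that of $f$. We obtain a homomorphism
\[
\Res\colon\H^{r+1}_p(K)\to k/\wp(k).
\]
Writing $y\in K^\times$ as a monomial times $1+u$ with $v(u)>0$, we see that
\begin{equation}\label{dlog}
\dlog y=\sum_{i=1}^r\bigl(v_i(y)+\epsilon_i\bigr)\dlog x_i\qquad\text{with }v(\epsilon_i)>0 .
\end{equation}

Put $e=r-n$, and suppose that $\pi$ is a sum of at most $e$ symbols $w_j\otimes b_{j,1}\otimes\dots\otimes b_{j,n}$. Choose a field $E$ with $K^p\subseteq E\subseteq K$ and $[E:K^p]=p^e$ which contains all the $b_{j,1}$. The extension $K/K^p$ has degree and ramification index both equal to $p^r$, so $E/K^p$ has ramification index $p^e$. Hence there are $y_1,\dots,y_e\in E$ whose values are linearly independent in $(\Z/p)^r$. These elements generate $E$ over $K^p$. So each $\dd b_{j,1}$ lies in the span of the $\dd y_i$, and the product of $\pi$ with
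\[
\eta=\dlog y_1\wedge\dots\wedge\dlog y_e
\]
is zero. On the other hand, \eqref{dlog} gives
\[
\Res(\pi\wedge\eta)=\sum_I\pm\Delta_I\,a_I,
\]
where $\Delta_I\in\F_p$ is the minor of the matrix $(v_i(y_j))$ given by the indices $i\notin I$. (For $e=0$ we have $\eta=1$ and $\Delta_I=1$.) Some $\Delta_I$ is nonzero, and the $a_I$ are independent modulo $\wp(k)$. This is a contradiction.
\end{proof}

Such elements $a_I$ exist when $k$ is the perfect closure of $k_0(t)$, for any perfect field $k_0$ of characteristic $p$: take distinct powers $t^j$ with $j>0$ prime to $p$. Since $k(x_1,\dots,x_r)$ has $p$-rank $r$, we obtain the results stated in the Introduction.

\begin{cor}\label{value}
For all $p$, $m$ and $1\leq n\leq r$ we have $r-n+1\leq\lambda_{p^m}(r,n)\leq C_nr$. If $p>r-n+1$, then $\lambda_{p^m}(r,n)=r-n+1$.
\end{cor}

\begin{rem}
Let $k_0$ be algebraically closed, let $F=k_0(t,x_1,\dots,x_{r-1})$, and let $n<r$. With the above choice of the $a_I$, the class of Theorem \ref{lower} in $r-1$ variables is defined over $F$. So for $p>r-n+1$ the symbol length of $\H^{n+1}_{p^m}(F)$ is $r-n$ or $r-n+1$. Our results do not decide between these two values.
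\end{rem}

\section{The $\H^{n+1}_{p^m}$ Functor}

Fix a perfect field $k$ of characteristic $p$. Essential dimension is taken over $k$, for the functor $F\mapsto\H^{n+1}_{p^m}(F)$. We use two known facts. First, a finitely generated extension of $k$ of transcendence degree $r$ has $p$-rank $r$ \cite[Chapter V, \S16.6, Corollary 3]{Bourbaki}. Second, if $k$ is infinite, then a sum of $s$ symbols has essential dimension at most $ns+m$; this is deduced in \cite[Section 6]{CM} from \cite{Ledet}.

\begin{thm}\label{essential}
Let $F\supseteq k$ be any field, and let $\pi\in\H^{n+1}_{p^m}(F)$ be nonzero. Then
\[
\ed(\pi)\geq\frac{\sln(\pi)}{C_n}\qquad\text{and}\qquad\ed(\pi)\geq\min\{\sln(\pi),p\}+n-1 .
\]
In particular, if $k$ is infinite, then
\[
\frac{1}{C_n}\sln(\pi)\leq\ed(\pi)\leq n\sln(\pi)+m .
\]
\end{thm}

\begin{proof}
Put $r=\ed(\pi)$. A class involves only finitely many elements of its field of definition. So $\pi$ descends to a class $\pi_0$ over a finitely generated extension of $k$ of transcendence degree $r$, and this field has $p$-rank $r$. We have $\sln(\pi)\leq\sln(\pi_0)$, and $r\geq n$ because $\pi_0\neq0$. Theorem \ref{linear} gives the first inequality. If $r-n+1<p$, then Theorem \ref{main} gives $r\geq\sln(\pi)+n-1$. Otherwise $r\geq p+n-1$. The last statement follows from the upper bound recalled above.
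\end{proof}

For $n=1$ we have $C_1=1$, and the last statement is \eqref{brauer}.

\begin{rem}
The second inequality is attained. If $p>r-n+1$, the class of Theorem \ref{lower} has symbol length exactly $r-n+1$, and it is defined over a field of transcendence degree $r$ over $k$. Its essential dimension is therefore exactly $r=\sln(\pi)+n-1$.
\end{rem}

\section*{Appendix -- Characteristic Different from $p$}

A counting argument shows that Theorems \ref{linear} and \ref{essential} are particular to characteristic $p$. Let $k$ be algebraically closed of characteristic different from $p$, and let $K=k((t_1))\cdots((t_r))$. Then $\H^{n+1}(K,\Z/p)$ is the $(n+1)$st exterior power of $K^\times/K^{\times p}\cong\F_p^r$, and the symbols are the decomposable elements. The group has $p^{\binom r{n+1}}$ elements, and it contains at most $p^{r(n+1)}$ symbols. So some class has symbol length at least
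\[
\frac1{r(n+1)}\binom r{n+1}.
\]
Every class descends to $k(t_1,\dots,t_r)$, and so has essential dimension at most $r$. For fixed $n$ the displayed quantity grows like $r^n$. Hence for $n\geq2$ the symbol length is not bounded by any linear function of the essential dimension.

\end{document}
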